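\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title[A Short Proof for Same-Color Cycle Covers]
{A Short Proof of the Sharp Bound for Same-Color Cycle Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Teodomiro, and Yang showed that in any red--blue edge-coloring of
$K_n$, one of the two colors has $\lceil\sqrt n\rceil$ or fewer cycles
whose union contains every vertex. We give a short, self-contained proof
that treats all $n$ at once. It reduces the problem to a blue clique and
a red clique and then counts the edges between them with weights. The
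same argument shows that if $n\le st$, then $s$ blue cycles or $t$ red
cycles suffice.
\end{abstract}

\maketitle

\section{Introduction}

The study of monochromatic covers goes back to a 1967 observation of
Gerencs\'er and Gy\'arf\'as~\cite{GG}: however the edges of a complete
graph are colored red and blue, one path of each color is enough to
partition the vertices. The corresponding statement for cycles was
conjectured by Lehel. It was established for large complete graphs by
\L uczak, R\"odl, and Szemer\'edi~\cite{LRS} and by Allen~\cite{Allen},
and in general by Bessy and Thomass\'e~\cite{BT}. The survey of
Gy\'arf\'as~\cite{Gsurvey} describes many related results.

Many more pieces may be needed if they must share a color. Erd\H{o}s and
Gy\'arf\'as~\cite{EG} showed that $2\sqrt n$ paths of one color always
cover a 2-edge-colored $K_n$, and conjectured that $\sqrt n$ paths do.
Pokrovskiy, Versteegen, and Williams~\cite{PVW} confirmed this for large
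$n$, and, as reported in~\cite{LTY}, Chen and Chen~\cite{CC} did so for
all $n$. For cycles, the order of magnitude $\sqrt n$ follows from work
of Eugster and Mousset~\cite{EM}, and the sharp bound was found by Liu,
Teodomiro, and Yang~\cite{LTY}. Following their conventions, we count
single vertices and single edges as cycles. A \emph{cover} is a family of
cycles, not necessarily disjoint, whose union contains every vertex.

\begin{theorem}[Liu, Teodomiro, and Yang~\cite{LTY}]\label{thm:main}
Let $n\ge1$, and let the edges of $K_n$ be colored red and blue. Then in
one of the two colors there is a cover by at most $\ceil{\sqrt n}$ cycles.
\end{theorem}

The proof in~\cite{LTY} analyzes a longest monochromatic cycle in a
smallest counterexample. It relies on the circumference theorem of
Faudree, Lesniak, and Schiermeyer~\cite{FLS}, the cyclability theorem of
Okamura and Yamashita~\cite{OY}, and a series of bipartite packing lemmas,
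and it needs separate arguments for $\ceil{\sqrt n}\le5$. The proof given
here uses no outside results and does not distinguish small values of
$n$. It yields the following statement, of which Theorem~\ref{thm:main} is
the case $s=t=\ceil{\sqrt n}$.

\begin{theorem}\label{thm:st}
Let $n,s,t$ be positive integers with $n\le st$, and let the edges of
$K_n$ be colored red and blue. Then there is a cover by at most $s$ blue
cycles or a cover by at most $t$ red cycles.
\end{theorem}

The conclusion fails for every $n\ge st+2$, as one sees by changing the
construction in~\cite{PVW,LTY} at one vertex. Partition the vertices into
$A$, $B$, and $\{z\}$, where $|B|=s$, so that $|A|>s(t-1)$. Color blue
the edges inside $A$ and the edges at $z$, and color the rest red. A blue
cycle through a vertex of $B$ contains no other vertex except possibly
$z$, so $s+1$ blue cycles are needed. A red cycle contains at most $s$
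vertices of $A$, and $z$ needs a red cycle to itself, so $t+1$ red cycles
are needed. Taking $s=t=\ceil{\sqrt n}-1$ shows that the bound in
Theorem~\ref{thm:main} is attained whenever $n-1$ is not a square.

The proof has two steps. First, we add as many edges as possible to each
color class of a counterexample. A closure argument then lets us assume
that the vertex set consists of a blue clique $A$ and a red clique $B$.
Second, we give each vertex the weight $w=1/\max\{1,d\}$, where $d$ is
the number of edges that join it to the opposite clique in the color of
that clique. There is a blue cover by at most $1+w(B)$ cycles and a red
cover by at most $1+w(A)$ cycles, while a double count gives
$w(A)w(B)\le n$. Only the case of equality is left, and it is easily
excluded.

\section{Cycle tools}

Call a path in a graph $F$ \emph{open} if no cycle of $F$ contains all of
its vertices. An open path has at least three vertices, its ends are
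nonadjacent, and every path extending it is open. Our first lemma is the
classical argument of Ore~\cite{Ore}, with the case of equality recorded.

\begin{lemma}\label{lem:ore}
Let $P$ be an open path with ends $u$ and $v$ in an $n$-vertex graph $F$.
Then $d_F(u)+d_F(v)\le n-1$. If equality holds, then every vertex outside
$P$ is adjacent to $u$ or to $v$.
\end{lemma}

\begin{proof}
Write $P=x_1\cdots x_p$, where $x_1=u$ and $x_p=v$. For $1\le i<p$, at
most one of $ux_{i+1}$ and $vx_i$ is an edge, since otherwise
$x_1\cdots x_ix_px_{p-1}\cdots x_{i+1}x_1$ would be a cycle on $V(P)$.
Thus the numbers of neighbors of $u$ and of $v$ on $P$ sum to at most
$p-1$. Each of the $n-p$ vertices outside $P$ is adjacent to at most one
of $u$ and $v$, since a common neighbor would close $P$ into a cycle.
Both assertions follow.
\end{proof}

The next lemma bounds the size of a cover in a graph with a specified
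clique. Its weights are modeled on P\'osa's degree condition for Hamilton
cycles~\cite{Posa}; for other degree conditions giving small cycle covers,
see Kouider and Lonc~\cite{KL}. The exchange of successors in part~(i) is
the standard one of Chv\'atal and Erd\H{o}s~\cite{CE}, which also appears
in~\cite{PVW,LTY}.

\begin{lemma}\label{lem:weight}
Let $K$ be a nonempty clique in a graph $F$, and put $L=V(F)\setminus K$.
For $v\in L$, let $d(v)$ be the number of neighbors of $v$ in $K$, and let
$w(v)=1/\max\{1,d(v)\}$. For $Z\subseteq L$, write
$w(Z)=\sum_{v\in Z}w(v)$.
\begin{enumerate}[label=(\roman*)]
\item If $w(Z)<1$, then $F$ has a cycle with vertex set $K\cup Z$.
\item If $Z$ is inclusion-minimal subject to $w(Z)\ge1$, then some cycle
of $F$ contains $Z$.
\item $F$ has a cover by at most $1+w(L)$ cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction on $|Z|$. The case $Z=\varnothing$ holds because
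$K$ is a clique. Otherwise let $v\in Z$ have least weight. Then
$|Z|\,w(v)\le w(Z)<1$, so $d(v)\ge|Z|+1$. By induction there is a cycle
$C$ on $K\cup(Z\setminus\{v\})$; orient it. Only $|Z|-1$ vertices of $C$
lie outside $K$, so $v$ has two distinct neighbors $x,y\in K$ whose
successors $x^+,y^+$ on $C$ also lie in $K$. In particular, $x^+y^+$ is an
edge. Go from $v$ to $y$, backward along $C$ to $x^+$, across to $y^+$,
forward along $C$ to $x$, and back to $v$. This is a cycle on $K\cup Z$.

In (ii) we may assume $|Z|\ge2$. Let $v\in Z$ have least weight, and put
$Z'=Z\setminus\{v\}$. Then $|Z'|\,w(v)\le w(Z')<1$, so $d(v)>|Z'|\ge1$. By
(i) there is a cycle on $K\cup Z'$. The neighbors of $v$ in $K$ divide it
into $d(v)$ arcs, and one of these arcs contains no vertex of $Z'$.
Replacing the interior of that arc by $v$ gives a cycle containing $Z$.

For (iii), repeatedly remove from $L$ an inclusion-minimal set of weight
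at least $1$, until the remaining weight is less than $1$. At most $w(L)$
sets are removed, and each lies on a cycle by (ii). By (i), one more cycle
covers $K$ and the rest of $L$.
\end{proof}

\section{Maximal-counterexample structure}\label{sec:maximal}

In this section we apply the closure method of Bondy and
Chv\'atal~\cite{BC} to both colors at once. Fix $s,t\ge2$ and a vertex set
$V$ of size $n$. Call a red--blue coloring of the complete graph on $V$ a
\emph{counterexample} if it has neither a cover by at most $s$ blue cycles
nor a cover by at most $t$ red cycles.

Given a counterexample, extend its blue graph to a graph $G$ on $V$ that
is edge-maximal subject to having no cover by at most $s$ cycles.
Likewise, extend its red graph to a graph $H$ on $V$ that is edge-maximal
subject to having no cover by at most $t$ cycles. Every pair of vertices
is an edge of $G$, of $H$, or of both. Hence
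\begin{equation}\label{eq:sum}
 d_G(v)+d_H(v)\ge n-1\qquad\text{for all }v\in V,
\end{equation}
with equality only if no edge at $v$ belongs to both graphs.

\begin{lemma}\label{lem:closure}
Let $F\in\{G,H\}$, and let $u,v$ be distinct nonadjacent vertices of $F$
with $d_F(u)+d_F(v)\ge n-1$. Then $u$ and $v$ have a common neighbor in
$F$, they are the ends of an open path in $F$, and $d_F(u)+d_F(v)=n-1$.
\end{lemma}

\begin{proof}
By symmetry, let $F=G$. The neighbors of $u$ and $v$ lie among the other
$n-2$ vertices, so there is a common neighbor $z$. By maximality, $G+uv$
has a cover by at most $s$ cycles. If the single edge $uv$ is one of them,
replace it by the triangle $uvz$. Since $G$ has no such cover, some cycle
$C$ of this cover has a vertex set that lies in no cycle of $G$. Then $C$
uses the edge $uv$, and deleting this edge leaves an open $u$--$v$ path in
$G$. The last assertion follows from Lemma~\ref{lem:ore}.
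\end{proof}

\begin{proposition}\label{prop:split}
If there is a counterexample, then there is one in which $V$ is
partitioned into a blue clique and a red clique.
\end{proposition}

\begin{proof}
Put $B=\{v\in V:d_H(v)\ge n/2\}$ and $A=V\setminus B$. By
Lemma~\ref{lem:closure}, $B$ is a clique of $H$. By \eqref{eq:sum},
\begin{equation}\label{eq:A}
 d_H(v)\le\frac{n-1}{2}\le d_G(v)\qquad\text{for all }v\in A.
\end{equation}

Suppose that $A$ is not a clique of $G$. By \eqref{eq:A} and
Lemma~\ref{lem:closure}, $G$ has an open path with both ends in $A$. Let
$P$ be a longest such path, with ends $u$ and $v$. Lemma~\ref{lem:ore} and
\eqref{eq:A} give $d_G(u)=d_G(v)=(n-1)/2$. Then \eqref{eq:sum} and
\eqref{eq:A} give $d_H(u)=d_H(v)=(n-1)/2$, so no edge at $u$ or $v$
belongs to both graphs.

If a vertex $z$ lies outside $P$, then by Lemma~\ref{lem:ore} it is
adjacent in $G$ to an end of $P$, say $u$. Thus $uz\notin E(H)$, and
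Lemma~\ref{lem:closure} gives $d_H(z)\le n-1-d_H(u)<n/2$. Hence $z\in A$,
and adding the edge $zu$ to $P$ contradicts the choice of $P$. Therefore
$P$ contains every vertex. By Lemma~\ref{lem:closure}, $u$ and $v$ have a
common neighbor $x$ in $G$. The edges $ux$ and $xv$ close the subpaths
$uPx$ and $xPv$ into two cycles that cover $V$, which is impossible since
$s\ge2$. So $A$ is a clique of $G$.

Now color all edges inside $A$ blue and all edges inside $B$ red, and keep
the original colors between $A$ and $B$. The new blue graph is contained
in $G$ and the new red graph is contained in $H$, so the new coloring is a
counterexample.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:st}]
If $s=1$ or $t=1$, the $n$ single vertices form a suitable cover. Let
$s,t\ge2$, and suppose that there is a counterexample on $n\le st$
vertices. By Proposition~\ref{prop:split}, we may assume that its vertex
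set $V$ is partitioned into a blue clique $A$ and a red clique $B$. Both
are nonempty, since otherwise one cycle covers $V$.

For $a\in A$, let $d(a)$ be the number of red edges from $a$ to $B$. For
$b\in B$, let $d(b)$ be the number of blue edges from $b$ to $A$. Put
$w(v)=1/\max\{1,d(v)\}$ for all $v\in V$. Applying
Lemma~\ref{lem:weight}(iii) to the blue graph with $K=A$, and to the red
graph with $K=B$, gives $w(B)\ge s$ and $w(A)\ge t$. All weights are at
most $1$, so, summing over pairs with $a\in A$ and $b\in B$,
\[
 st\le\sum_{a,b}w(a)w(b)
 \le\sum_{ab\text{ red}}w(a)+\sum_{ab\text{ blue}}w(b)
 =\sum_{v\in V}d(v)w(v)\le n\le st.
\]

Equality must hold throughout. Thus $n=st$, $w(B)=s$, $w(A)=t$, and
$d(v)\ge1$ for every $v$. Moreover, for $a\in A$ and $b\in B$,
\begin{equation}\label{eq:equality}
 d(b)=1\ \text{ if $ab$ is red},\qquad d(a)=1\ \text{ if $ab$ is blue}.
\end{equation}
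In particular, $d=1$ on all of $A$ or on all of $B$. Exchanging the colors
and the roles of $s$ and $t$ if necessary, assume that $d=1$ on $B$. Then
$|B|=w(B)=s$, and the blue edges between $A$ and $B$ form disjoint stars,
centered in $A$, whose leaf sets partition $B$. By \eqref{eq:equality},
each star has $s-1$ leaves. So $s-1$ divides $s$, which forces $s=2$.

Thus $n=2t$, $B=\{b_1,b_2\}$, and the only blue edges between $A$ and $B$
are $a_1b_1$ and $a_2b_2$, for some distinct $a_1,a_2\in A$. Split the
other $2t-4$ vertices of $A$ into pairs. Each pair forms a red $4$-cycle
with $B$. These $t-2$ cycles and the red edges $a_1b_2$ and $a_2b_1$ form
a cover by $t$ red cycles, a contradiction.
\end{proof}

Theorem~\ref{thm:main} follows on taking $s=t=\ceil{\sqrt n}$.

\begin{thebibliography}{99}

\bibitem{Allen}
P.~Allen, Covering two-edge-coloured complete graphs with two disjoint
monochromatic cycles, \emph{Combin. Probab. Comput.} 17 (2008), 471--486.

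\bibitem{BT}
S.~Bessy and S.~Thomass\'e, Partitioning a graph into a cycle and an
anticycle, a proof of Lehel's conjecture, \emph{J. Combin. Theory Ser. B}
100 (2010), 176--180.

\bibitem{BC}
J.~A. Bondy and V.~Chv\'atal, A method in graph theory,
\emph{Discrete Math.} 15 (1976), 111--135.

\bibitem{CC}
Chen and Chen, 2026 work on the Erd\H{o}s--Gy\'arf\'as path cover
conjecture for all orders, as cited in~\cite{LTY}.

\bibitem{CE}
V.~Chv\'atal and P.~Erd\H{o}s, A note on Hamiltonian circuits,
\emph{Discrete Math.} 2 (1972), 111--113.

\bibitem{EG}
P.~Erd\H{o}s and A.~Gy\'arf\'as, Vertex covering with monochromatic paths,
\emph{Math. Pannon.} 6 (1995), 7--10.

\bibitem{EM}
M.~Eugster and F.~Mousset, Vertex covering with monochromatic pieces of
few colours, \emph{Electron. J. Combin.} 25 (2018), Paper 3.33.

\bibitem{FLS}
R.~J. Faudree, L.~Lesniak, and I.~Schiermeyer, On the circumference of a
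graph and its complement, \emph{Discrete Math.} 309 (2009), 5891--5893.

\bibitem{GG}
L.~Gerencs\'er and A.~Gy\'arf\'as, On Ramsey-type problems, \emph{Ann.
Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 10 (1967), 167--170.

\bibitem{Gsurvey}
A.~Gy\'arf\'as, Vertex covers by monochromatic pieces---a survey of
results and problems, \emph{Discrete Math.} 339 (2016), 1970--1977.

\bibitem{KL}
M.~Kouider and Z.~Lonc, Covering cycles and $k$-term degree sums,
\emph{Combinatorica} 16 (1996), 407--412.

\bibitem{LTY}
X.-C. Liu, J.~Teodomiro, and X.~Yang, Sharp same-color cycle covers in
two-colored complete graphs, arXiv:2608.27331, 2026.

\bibitem{LRS}
T.~\L uczak, V.~R\"odl, and E.~Szemer\'edi, Partitioning two-coloured
complete graphs into two monochromatic cycles, \emph{Combin. Probab.
Comput.} 7 (1998), 423--436.

\bibitem{OY}
H.~Okamura and T.~Yamashita, Degree sum conditions for cyclability in
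bipartite graphs, \emph{Graphs Combin.} 29 (2013), 1077--1085.

\bibitem{Ore}
O.~Ore, Note on Hamilton circuits, \emph{Amer. Math. Monthly} 67 (1960),
55.

\bibitem{PVW}
A.~Pokrovskiy, L.~Versteegen, and E.~Williams, A proof of a conjecture of
Erd\H{o}s and Gy\'arf\'as on monochromatic path covers, arXiv:2409.03623,
2024.

\bibitem{Posa}
L.~P\'osa, A theorem concerning Hamilton lines, \emph{Magyar Tud. Akad.
Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 225--226.

\end{thebibliography}

\end{document}
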